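\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bf}{\mathcal B}

\begin{document}
\title{Gapped and gapless quantum dimer models for all periodic weights on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rokhsar--Kivelson dimer model on the triangular lattice is the standard example of a resonating valence bond liquid. Periodic edge weights can drive it through a topological phase transition. We determine exactly which positive periodic weights give a spectral gap that is uniform over large rectangular tori. This happens if and only if the Kasteleyn operator is invertible and, on one fundamental domain, each of the four topological sectors weighs less than the other three together. The period is arbitrary and there is no small parameter. The gap is obtained from a Knabe-type finite-size criterion, with subsystems chosen to avoid artificial ground state degeneracies.
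\end{abstract}

\section{Introduction}
The subject of this paper is the spectral gap of quantum dimer models. These frustration-free Hamiltonians were proposed by Rokhsar and Kivelson \cite{RK} to describe resonating valence bonds. Moessner and Sondhi \cite{MS} predicted that the model on the triangular lattice is a gapped topological liquid, and Xu \cite{X} has recently proved this. Periodic edge weights can destroy the liquid: Shou et al.\ \cite{S} found a weighted model whose ground state passes through an exactly solvable transition to an ordered state. This raises the question for which weights the Hamiltonian is gapped. Formulas for the ground state do not decide it, because decay of correlations does not imply a gap.

We answer the question for all positive periodic weights. The strategy is taken from the work of Lemm and Nachtergaele on PVBS models \cite{LN}. They apply a finite-size criterion \cite{Kn,L} to a subsystem that has no artificial ground state degeneracies and is close to a sum of commuting projections. In their work the closeness is due to a small parameter. Here it appears after coarse-graining, and it has a topological origin.

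\subsection{Setup}
The triangular lattice $\T$ has vertex set $\Z^2$ and edges in the directions $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. Angles refer to the drawing with equilateral faces. We fix an even integer $p$ and edge weights $w(e)>0$ that are invariant under $p\Z^2$. For $L=(L_1,L_2)\in(p\mathbb N)^2$, let $\T_L$ be the quotient of $\T$ by $L_1\Z\times L_2\Z$, with multiple edges kept. Let $\Omega_L$ be its set of dimer coverings (perfect matchings), and put $w(\om)=\prod_{e\in\om}w(e)$.

A \emph{lozenge} is a union of two adjacent faces. It is \emph{flippable} if two opposite sides are dimers, and a \emph{flip} replaces these by the other two sides. The Hamiltonian on $\ell^2(\Omega_L)$ is
$$
H_L=\sum_{\lozenge}h_\lozenge,
$$
where $h_\lozenge$ projects onto the span of the vectors $\sqrt{w(\om')}\,|\om\rangle-\sqrt{w(\om)}\,|\om'\rangle$ with $\om,\om'$ related by the flip at $\lozenge$. Each class of coverings connected by flips carries one ground state $\sum_\om\sqrt{w(\om)}\,|\om\rangle$, of energy zero. Let $\gamma_L$ be the smallest positive eigenvalue of $H_L$. We call the model \emph{gapped} if
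$$
\liminf_{L_1,L_2\to\infty}\gamma_L>0,
$$
and \emph{gapless} otherwise.

Our criterion involves two finite objects.
\begin{itemize}
\item The \emph{sector} of a covering is $s=(s_1,s_2)\in\{0,1\}^2$, where $s_1$ is the parity of the number of dimers between columns $-1$ and $0$, and $s_2$ is the same for rows. Let $Z_s(L)$ be the total weight of sector $s$, and put $Z_s=Z_s((p,p))$.
\item The \emph{Kasteleyn operator} $K$ is the antisymmetric nearest-neighbor matrix on $\T$ with $|K(u,v)|=w(uv)$, whose signs from $(x,y)$ to $(x+1,y)$, $(x,y+1)$, $(x-1,y+1)$ are $(-1)^y$, $1$, $-(-1)^y$. Let $P(z_1,z_2)$ be its determinant on the $p^2$-dimensional space of functions that are multiplied by $z_i$ under translation by $p$ in direction $i$.
\end{itemize}

\subsection{Main result}
The closest earlier results are the following.
\begin{itemize}
\item For constant weights, dimer correlations decay exponentially \cite{MS,FMS}. The spectral gap, its stability and $\Z_2$ topological order are established in \cite{X}, which also treats anisotropic models and their degeneration to the square lattice.
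\item For $2\times1$ periodic weights, the transition of the ground state is located in \cite{S}. Dimer correlations decay exponentially on both sides of it.
\end{itemize}
To our knowledge, the gap has not been determined for general periodic weights, nor across the transition of \cite{S}.

\begin{thm}[Classification]\label{thm:main}
For any positive periodic weights, the model is gapped if and only if both of the following conditions hold.
\begin{itemize}
\item[\rm(C1)] $P(z_1,z_2)\neq0$ whenever $|z_1|=|z_2|=1$.
\item[\rm(C2)] Each of $Z_{00},Z_{10},Z_{01},Z_{11}$ is strictly smaller than the sum of the other three.
\end{itemize}
\end{thm}

For the family of \cite{S} this gives the complete gap diagram. Suppose that horizontal edges in row $y$ have weight $b_{y\bmod2}$, and that the edges from row $y$ in the directions $(0,1)$ and $(-1,1)$ have weights $a_{y\bmod2}$ and $c_{y\bmod2}$.

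\begin{cor}\label{cor}
This model is gapped if and only if each of $a_0,a_1,c_0,c_1$ is strictly smaller than the sum of the other three. In particular, if $a_0=\alpha$ and all other weights equal $1$, it is gapped for $0<\alpha<3$ and gapless for every $\alpha\geq3$.
\end{cor}

\begin{proof}
With $p=2$ we have
$$
Z_{00}=a_0^2+a_1^2+2b_0b_1,\quad Z_{10}=c_0^2+c_1^2+2b_0b_1,\quad Z_{01}=2a_0a_1+2c_0c_1,\quad Z_{11}=0.
$$
So (C2) reads $|a_0-a_1|<c_0+c_1$ and $|c_0-c_1|<a_0+a_1$, which is the stated condition. For unimodular multipliers $z,\zeta$ under the translations $(1,0),(0,2)$, the determinant of $K$ is
$$
b_0b_1|z-1/z|^2+|a_0-c_0/z-(a_1+c_1z)/\zeta|^2.
$$
As in \cite{S}, it can vanish only if one of the four weights is the sum of the others. Hence (C2) implies (C1) in this family.
\end{proof}

\begin{rmk}
(i) The gap closes on the whole ordered side, although dimer correlations decay exponentially there. Heuristically, the low-lying states describe the motion of a domain wall that winds around the torus. Our proof detects them on elongated tori. We make no claim of gaplessness along square tori alone.

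(ii) The operator $-H_L$ is unitarily equivalent to the generator of the heat-bath flip dynamics. The theorem therefore also says when the relaxation time of that dynamics is bounded, uniformly over flip classes. We do not obtain an explicit bound.

(iii) Equality in (C2) is the analogue of the equation for the critical temperature of periodic Ising models \cite{Li,CD}.
\end{rmk}

\subsection{Comments on the proof strategy}
There are two obstacles to a finite-size criterion.

The first is that flips are constrained, so that the Hamiltonian of a plain box may have many ground states with frozen parts. In \cite{LN}, unwanted degeneracies are removed by attaching a stick to the box. For us, one flippable lozenge plays the role of the stick: in its presence, every rearrangement inside a box can be carried out by flips nearby. Similar uses of a mobile seed are familiar from kinetically constrained models \cite{CMRT}. This leads to the criterion in Section \ref{sect:fs}.

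The second and main obstacle is that the criterion requires the two ends of a box to be nearly independent for \emph{every} boundary condition. Condition (C1) only controls the bulk. In Section \ref{sect:verify} we read (C2) as a Pfaffian sign invariant of the kind introduced by Kitaev \cite{Ki}; see also \cite{NO} for topological invariants of dimer models. We show that it forces a correlation between monomers on opposite sides of a box, as long as the inverse Kasteleyn matrix of the box is not too large. A counting argument shows that most sub-boxes have this property, and this removes the restriction. We finish with a Doeblin argument, guided by the principle of \cite{MOS} that a one-dimensional boundary should not transmit order.

Section \ref{sect:flips} contains the combinatorics of flips, which builds on the local moves of Kenyon and R\'emila \cite{KR}; see also \cite{HLT,RZ}. Section \ref{sect:converse} proves that (C1) and (C2) are necessary. Our proof does not use \cite{X}. We claim no priority for translation-invariant weights, nor for the weight-independent combinatorial statements, which may overlap with that work.

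Constants $C,c>0$ depend only on the weights unless indicated otherwise. The reflection $(x,y)\mapsto(y,x)$ is a symmetry of $\T$. It preserves (C2). It also preserves (C1), because (C1) says that $K$ is invertible on $\ell^2(\Z^2)$, and the reflection changes the signs of $K$ only by an overall sign and conjugation with a diagonal sign matrix. So we may always exchange rows and columns.

\section{A finite-size criterion}\label{sect:fs}

\subsection{Subsystem Hamiltonians}
We identify $\ell^2(\Omega_L)$ with $L^2$ of the probability measure proportional to $w$. Then $\ker H_L$ consists of the functions that are invariant under flips.

A \emph{box} is a product of two integer intervals, each with at least $12$ points. A box in a torus carries only its planar edges. Two coverings \emph{agree outside} a box $B$ if they coincide on all edges that are not edges of $B$. Let $\Pi_B$ be the conditional expectation given the dimers outside $B$.

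A covering is \emph{active} in $B$ if $B$ contains a flippable lozenge. We write $\om\sim_B\om'$ if $\om=\om'$, or if $\om,\om'$ agree outside $B$ and are both active in $B$. Let $P_B$ be the projection onto the functions that are constant on the classes of $\sim_B$. These projections decrease as $B$ grows, and they commute for disjoint boxes.

Fix $\ell\geq12$ and let $L_1,L_2\geq100\ell$. Divide each circle $\Z/L_i\Z$ into $\lfloor L_i/\ell\rfloor$ intervals with lengths in $[\ell,2\ell]$. Taking two consecutive intervals in each direction gives boxes $B_x$, indexed by the sites $x$ of a coarse torus. With $m=48$, we set
$$
g_x=1-P_{B_x},\qquad \hat H=\sum_xg_x,\qquad \hat H_z=\sum_{x\in z+\{0,\dots,m-1\}^2}g_x .
$$

\subsection{The finite-size criterion}
\begin{thm}[Finite-size criterion]\label{thm:fs}
Suppose that, for some $\ell$ and all sufficiently large tori, every $\hat H_z$ has spectral gap at least $1/2$. Then the model is gapped.
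\end{thm}

The proof uses the next proposition, which is proved in Section \ref{sect:flips}. Consider the covering of $\T$ that matches $(x,y)$ to $(x+1,y)$ if $x-y\equiv0$, and to $(x,y-1)$ if $x-y\equiv2\pmod4$. Its twelve images under the lattice symmetries are called \emph{staggered}. They have no flippable lozenge.

\begin{prop}[No artificial degeneracies]\label{prop:flips}
\begin{itemize}
\item[\rm(i)] For every box $B$ there is a box $B^+$ such that any two coverings with $\om\sim_B\om'$ are connected by flips inside $B^+$. This holds on $\T$ and on all sufficiently large tori.
\item[\rm(ii)] On all sufficiently large tori, any two non-staggered coverings in the same sector are connected by flips.
\end{itemize}
\end{prop}

\subsection{Step 1: Squaring the coarse-grained Hamiltonian}
This is the argument of \cite{Kn,L,LN}. If $n(x,y)$ counts the subsystems that contain both $x$ and $y$, then
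$$
m^2\hat H^2-\sum_z\hat H_z^2=\sum_{\{x,y\},\,x\neq y}\big(m^2-n(x,y)\big)(g_xg_y+g_yg_x).
$$
All coefficients are non-negative. If $|x-y|_\infty\geq2$, then $g_x,g_y$ commute and the term is non-negative. The coefficient is at most $m$ for the four nearest neighbors of $x$, and at most $2m$ for the four diagonal ones. For these pairs we use $g_xg_y+g_yg_x\geq-g_x-g_y$. The right side is thus at least $-12m\hat H$. By assumption, $\sum_z\hat H_z^2\geq\frac12m^2\hat H$. Therefore
\begin{equation}\label{eq:knabe}
\hat H^2\geq\Big(\frac12-\frac{12}m\Big)\hat H=\frac14\hat H .
\end{equation}

\subsection{Step 2: Comparing with the dimer Hamiltonian}
The operator $\sum_{\lozenge\subset B_x^+}h_\lozenge$ is a direct sum, over the dimers outside $B_x^+$, of matrices from a finite list that depends only on $\ell$ and $w$. Its gap is therefore at least some $c_\ell>0$. By Proposition \ref{prop:flips}(i), its kernel lies in $\ker g_x$, so it dominates $c_\ell g_x$. Summing over $x$ gives $H_L\geq c_\ell'\hat H$.

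Conversely, each lozenge lies in some $B_x$, and its flip stays within a class of $\sim_{B_x}$. Hence $\ker\hat H=\ker H_L$, and \eqref{eq:knabe} gives $\gamma_L\geq c_\ell'/4$. This proves Theorem \ref{thm:fs}.\qed

\section{Verification of the finite-size criterion}\label{sect:verify}
We call two boxes $B,B'$ an \emph{$\ell$-pair} if they occupy the same rows or the same columns, $B\cup B'$ is a box, and both side lengths of $B\cap B'$ lie in $[\ell,100\ell]$.

\begin{prop}\label{prop:mix}
Assume {\rm(C1)} and {\rm(C2)}. Then $\|\Pi_B\Pi_{B'}-\Pi_{B\cup B'}\|\to0$ as $\ell\to\infty$, uniformly over all tori and all $\ell$-pairs.
\end{prop}

\subsection{Proof of the gap assuming Proposition \ref{prop:mix}}
By Lemma \ref{lm:fill} below, a $12\times12$ box is active with probability at least $c$, whatever the dimers outside it. So the conditional probability that $B\cap B'$ is inactive, given the dimers outside it, is at most some $q_\ell\to0$.

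Let $F_D$ be multiplication by the indicator that $D$ is inactive, for $D\in\{B,B',B\cup B'\}$. Once the dimers outside $D$ are fixed, $\Pi_D$ projects onto the constants and $P_D-F_D$ projects onto the indicator of activity. Thus $\|P_D-F_D-\Pi_D\|\leq\sqrt{q_\ell}$. Moreover $\|F_B\Pi_{B'}\|$ and $\|\Pi_BF_{B'}\|$ are at most $\sqrt{q_\ell}$, and $F_BF_{B'}=F_{B\cup B'}$. Proposition \ref{prop:mix} now gives
\begin{equation}\label{eq:PP}
\|P_BP_{B'}-P_{B\cup B'}\|\leq\delta_\ell\to0
\end{equation}
for all $\ell$-pairs. Take $\ell$ so large that $\delta_\ell\sqrt m\leq1/10$.

Let $A_1,\dots,A_m$ be the boxes in one row of a subsystem. Put $U_j=A_1\cup\dots\cup A_j$ and $P_{U_0}=1$. For a unit vector $\psi$ with $P_{U_m}\psi=0$, we telescope as in \cite{N} and use \eqref{eq:PP}:
$$
1=\Big(\sum_j\|(P_{U_{j-1}}-P_{U_j})\psi\|^2\Big)^{1/2}\leq\Big(\sum_j\|(1-P_{A_j})\psi\|^2\Big)^{1/2}+\delta_\ell\sqrt m .
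$$
Hence $\sum_j(1-P_{A_j})\geq0.9^2(1-P_{U_m})$. The same argument applies to the $m$ rows. It gives $\hat H_z\geq0.9^4(1-P_U)$, where $U$ is the union of all boxes of the subsystem. Since $\hat H_zP_U=0$, the gap of $\hat H_z$ exceeds $1/2$. By Theorem \ref{thm:fs}, (C1) and (C2) imply that the model is gapped.\qed

\subsection{Step 1: Changing boundary conditions locally}
Let $R$ be a box and $\partial R$ its perimeter cycle. The dimers outside $R$ cover some set $S\subset\partial R$. We write $Z(V)$ for the total weight of the perfect matchings of a vertex set $V$, and $Z_R(S)=Z(R\setminus S)$. A set $S\subset\partial R$ is \emph{admissible} if $R\setminus S$ has an even number of vertices and none of them is isolated. Only the two acute corners, lower left and upper right, can be isolated.

\begin{lm}\label{lm:fill}
If $S$ is admissible for $R=[0,W]\times[0,H]$, then $R\setminus S$ has a perfect matching in which all vertices of $[4,W-4]\times[2,H-2]$ are matched horizontally. This matching has a flippable lozenge.
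\end{lm}

\begin{proof}
Match each acute corner outside $S$ to a neighbor. Then match adjacent free vertices of $\partial R$ for as long as possible. The remaining set $X\subset\partial R$ contains no two neighbors. Let $\Gamma$ be the perimeter cycle of $R\setminus\partial R$, and let $R_2=[2,W-2]\times[2,H-2]$. Apart from the corners and the four neighbors of the acute corners, each vertex of $\partial R$ forms a face with its own edge of $\Gamma$. We treat the exceptions first.

If an obtuse corner is in $X$, match it to the adjacent corner of $\Gamma$, and replace the latter in $\Gamma$ by the corresponding corner of $R_2$. If $(1,0)\in X$, match it to $(1,1)$ and shorten $\Gamma$ by the edge from $(2,1)$ to $(1,2)$. If in addition $(0,2)\in X$, match it to $(1,2)$ and replace $(1,2)$ in $\Gamma$ by $(2,2)$. The other three exceptions are symmetric. No remaining vertex of $X$ has lost its edge of $\Gamma$, so we can insert all of them into the cycle $\Gamma$.

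It remains to match $\Gamma$ and $R_2$, where $R_2$ may have lost some corners. Match the rows of $R_2$ horizontally, starting from the top. When a row has an odd number of free vertices, join its rightmost free vertex to the right end of the next row; to enter the bottom row, use the left ends instead. If the right end of the bottom row is left over, match it to $(W-2,1)\in\Gamma$. What remains of $\Gamma$ is a cycle or a path of even order, and we match along it.

Finally, a horizontal dimer and a horizontal dimer at a common neighbor of its endpoints form a flippable lozenge.
\end{proof}

For admissible $S,S'$, let $d(S,S')$ be the least total length of arcs of $\partial R$ that pair up the points of $S\sd S'$. Changing whether a vertex belongs to $S$ is called \emph{toggling} it.

\begin{lm}\label{lm:local}
\begin{itemize}
\item[\rm(i)] Let $D\subset\partial R$, and let $R'\subset R$ be a box containing all vertices of $R$ within $\ell^\infty$-distance $2$ of $D$. Suppose that $Z_{R'}(S\sd D)\geq\lambda Z_{R'}(S)$ whenever both sets are admissible for $R'$. Then the same statement holds for $R$.
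\item[\rm(ii)] For admissible $S,S'$ we have $|\log Z_R(S')-\log Z_R(S)|\leq C\,d(S,S')$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $S$ and $S\sd D$ be admissible for $R$. A matching of $R\setminus S$ induces an admissible set $T\subset\partial R'$. We claim that $T\sd D$ is admissible. An acute corner of $R'$ at distance at least $2$ from $D$ is unaffected. One within distance $1$ is an acute corner of $R$, and $T\sd D$ agrees with $S\sd D$ on it and on its two neighbors. This proves the claim. Now sum over the dimers outside $R'$.

(ii) By (i) with a $12\times12$ box and Lemma \ref{lm:fill}, toggling two adjacent vertices changes $\log Z_R$ by at most $C$, provided both sets are admissible. At most two such steps put both acute corners into $S$, and likewise for $S'$. The other vertices of $\partial R$ form a cycle. Once both corners are in the set, any two neighbors on this cycle can be toggled.
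\end{proof}

\subsection{Step 2: Pfaffian identities}
We use two standard forms of Kasteleyn's theorem \cite{Ka,CR}. First, a finite connected plane graph can be oriented so that each bounded face has an odd number of counterclockwise edges, and then the Pfaffian of the signed weight matrix equals $\pm Z$. The signs of $K$ have this property on every face of $\T$. So the restriction $K_S$ of $K$ to $R\setminus S$ satisfies $|\Pf K_S|=Z_R(S)$ for all $S\subset\partial R$.

Second, let $Q_{ab}(L)$ be the Pfaffian of $K$ on $\T_L$ with an extra sign $(-1)^a$ between columns $-1,0$ and $(-1)^b$ between rows $-1,0$. Then, with a sign independent of $a$ and $b$,
\begin{equation}\label{eq:torus}
Q_{ab}(L)=\pm\sum_s(-1)^{s_1s_2+(a+1)s_1+(b+1)s_2}Z_s(L).
\end{equation}
For $L=(m_1p,m_2p)$, Fourier transformation gives
\begin{equation}\label{eq:fourier}
Q_{ab}(L)^2=\prod_{z_1^{m_1}=(-1)^a}\ \prod_{z_2^{m_2}=(-1)^b}P(z_1,z_2).
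\end{equation}
Since $K$ is real and antisymmetric, $P(z_1,z_2)=P(1/z_1,1/z_2)$, and $P$ is real on the unit torus.

\begin{lm}\label{lm:sign}
Assume {\rm(C1)}, and let $m_1,m_2$ be odd. Then $\prod_{a,b}Q_{ab}(L)$ is negative if {\rm(C2)} holds, and positive otherwise.
\end{lm}

\begin{proof}
By (C1) the product is not zero. For $L=(p,p)$, \eqref{eq:torus} shows that it equals $-\prod_s(\sum_{s'}Z_{s'}-2Z_s)$. At most one of these four factors is negative, which gives the claim.

For odd $m_1,m_2$, exactly one point in \eqref{eq:fourier} is real, and the others come in conjugate pairs. Hence $Q_{ab}(L)=\pm Q_{ab}((p,p))\prod_{\rm pairs}P$. This is an identity of polynomials in the weights, so the sign does not depend on them. Taking weights supported on a covering of the planar fundamental domain shows that it does not depend on $a,b$ either. By (C1), $P$ has constant sign on the unit torus, and the lemma follows.
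\end{proof}

For the rest of this section we assume (C1) and (C2). Then $G=K^{-1}$ has an analytic symbol, so $|G(x,y)|\leq Ce^{-\kappa|x-y|}$ for some $\kappa>0$, where $|\cdot|$ is the $\ell^1$-norm. For admissible $S$ we put $G_S=K_S^{-1}$ and define the \emph{boundary monomer correlations}
$$
M_S(s,t)=\frac{Z_R(S\sd\{s,t\})}{Z_R(S)}\quad(s\neq t\in\partial R),\qquad M_S(s,s)=1.
$$

\begin{lm}\label{lm:res}
For $x,y\in R\setminus S$,
$$
|G_S(x,y)-G(x,y)|\leq C\sum_{s,t\in\partial R}e^{-\kappa|x-s|-\kappa|y-t|}M_S(s,t).
$$
\end{lm}

\begin{proof}
For $t\in\partial R$, define a vector on $R\setminus S$ by $\xi_t=\delta_t$ if $t\notin S$ and $\xi_t=K(\cdot,t)$ if $t\in S$. In a Pfaffian, bordering $K_S$ by $\xi_t$ has the effect of toggling $t$. The Schur complement formula therefore gives
\begin{equation}\label{eq:schur}
M_S(s,t)=\big|\xi_s^TG_S\xi_t+K(s,t)1_{\{s,t\in S\}}\big|\qquad(s\neq t).
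\end{equation}
Extend $G_S$ by zero. Then $G_S-G=GVG$ with $V=KG_SK-K$. The entry $V(u,v)$ vanishes if $u$ or $v$ is in $R\setminus S$. For $u,v\notin R\setminus S$, \eqref{eq:schur} bounds $|V(u,v)|$ by $C|K(u,v)|+C\sum M_S(s,t)$, where $s,t\in\partial R$ range over vertices equal or adjacent to $u$ and $v$, respectively. The second part gives the asserted bound. The first part is absorbed by the terms with $s=t$, because $|x-u|=|x-s|+|s-u|$ if $s$ is the vertex of $R$ closest to $u$.
\end{proof}

\subsection{Step 3: Opposite sides are correlated}
This is the only step that uses (C2) directly. The \emph{central line} of $R$ runs between two middle columns. Let $t_+$ and $t_-$ be vertices next to it in the top row $R_+$ and the bottom row $R_-$. For $\sigma,\sigma'\in\{+,-\}$, put
$$
\Sigma_{\sigma\sigma'}=\sum_{s\in R_\sigma}\sum_{t\in R_{\sigma'}}e^{-\kappa|s-t_\sigma|-\kappa|t-t_{\sigma'}|}M_S(s,t),\qquad \Sigma=\Sigma_{++}+\Sigma_{--}+\Sigma_{+-}\geq1 .
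$$

\begin{lm}\label{lm:index}
Let $\ell$ be sufficiently large, let both side lengths of $R$ lie in $[\ell,\ell^2]$, and let $S$ be admissible with $\max M_S\leq e^{\kappa\ell/10}$. Then
\begin{itemize}
\item[\rm(i)] $\sum|G_S(x,y)-G(x,y)|\leq C\Sigma$, where $x,y\in R\setminus S$ range over the two middle columns;
\item[\rm(ii)] $\Sigma\cdot\Sigma_{+-}\geq c$.
\end{itemize}
\end{lm}

\begin{proof}
Write $D=G_S-G$ and apply Lemma \ref{lm:res}. All terms with $|x-s|\geq\ell/2-2$ or $|y-t|\geq\ell/2-2$ together contribute $O(e^{-\kappa\ell/3})$. Summing the others proves (i). It also shows that the part of the sum with $x$ in the upper and $y$ in the lower half is at most $C(\Sigma_{+-}+e^{-\kappa\ell/3})$.

Suppose that (ii) fails. Then $\Sigma\cdot\Sigma_{+-}\to0$ along a sequence of pairs $(R,S)$ with $\ell\to\infty$. By periodicity, we may assume that all these boxes have the same center.

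\emph{Reduction to the central line.} Give each edge $uv$ that crosses the central line two indices, one for each endpoint. Let $\iota$ map each index to its vertex. Let $N$ be the antisymmetric matrix on the indices whose $2\times2$ diagonal blocks have entries $\pm2K(u,v)$. Let $U$ be $+1$ to the left of the line and $-1$ to the right, both on vertices and on indices. For $K'=K$ or $K'=K_S$, using only the edges present in $K'$, we have $K'-\iota N\iota^T=UK'U$ and $UN=-NU$. Define the antisymmetric matrix
$$
X=N^{-1}-\iota^T(K')^{-1}\iota .
$$
The Woodbury formula gives
\begin{equation}\label{eq:inv}
X^{-1}=N+NU(N^{-1}-X)UN=JXJ,\qquad J=UN .
\end{equation}
We write $X_\infty$ and $X_S$ in the two cases. The matrix $X_\infty$ is periodic and decays exponentially off the diagonal.

Let $n$ be an odd multiple of $p$. Let $X_0$ and $X_1$ be the matrices of $X_\infty$ acting on $n$-periodic and $n$-antiperiodic sequences, written in a window of height $n$ around the center. They also satisfy \eqref{eq:inv}. For any finite invertible antisymmetric $K'$,
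$$
\frac{\Pf(K'-\iota N\iota^T)}{\Pf K'}=\frac{\Pf(N^{-1}-\iota^T(K')^{-1}\iota)}{\Pf N^{-1}} .
$$
Apply this on $\T_{(L_1,n)}$ and let $L_1\to\infty$ through odd multiples of $p$. By (C1), the inverse Kasteleyn matrices converge to those of the cylinder. Thus $\Pf X_b/\Pf N^{-1}=\lim Q_{1b}/Q_{0b}$. The positions of the lines that carry the extra signs do not matter, since the side lengths are even. Lemma \ref{lm:sign} now gives
\begin{equation}\label{eq:opp}
\Pf X_1/\Pf X_0<0 .
\end{equation}

\emph{Changing signs at the center.} Let $\theta$ be $+1$ on both indices of each edge in the upper half, and $-1$ on the other indices. Then $\det\theta=1$. Put $X^o=(X-\theta X\theta)/2$. We consider the polynomials
$$
\varphi(\tau)=\frac{\Pf(X-2\tau Y)}{\Pf X},\qquad \varphi(0)=1,\qquad \varphi(\tau)^2=\det(1-2\tau YJXJ),
$$
in two cases. For the boxes, take $X=X_S$ and $Y=X_S^o$, so that $\varphi(1)=\det\theta=1$. For the cylinders, take $X=X_0$ and $Y=(X_0-\theta X_1\theta)/2$, so that $\varphi(1)<0$ by \eqref{eq:opp}.

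We claim that, after extension by zero, $YJXJ\to X_\infty^oJX_\infty J$ in trace norm in both cases. The entries of $X_\infty^o$ decay exponentially in the distance of both indices from the center. For the cylinders, the claim as $n\to\infty$ follows from this and the decay of $X_\infty$. For the boxes, $X_S$ is the restriction of $X_\infty$ minus $\iota^TD\iota$. We bound trace norms by sums of absolute values of entries. By Lemma \ref{lm:res} and the first paragraph, the errors caused by $D$ are at most
$$
C\|(\iota^TD\iota)^o\|_1\|X_S\|+C\|X_\infty^oJ\iota^TD\iota\|_1\leq C(\Sigma_{+-}+e^{-\kappa\ell/3})\Sigma .
$$
This tends to zero, since $\Sigma\leq Ce^{\kappa\ell/10}$. The claim follows.

Thus $\varphi^2$ has the same locally uniform limit on $\mathbb C$ in both cases. The polynomials $\varphi$ are locally bounded, and they have the same limit near $\tau=0$. By Vitali's theorem they have the same limit everywhere. This is impossible at $\tau=1$.
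\end{proof}

\subsection{Step 4: A bound for arbitrary boundary conditions}
We now show that the hypothesis of Lemma \ref{lm:index} holds for all boundary conditions in large boxes of bounded aspect ratio. We first bound what can be gained by removing vertices.

\begin{lm}\label{lm:holes}
Let the side lengths of $R$ be multiples of $p$ that tend to infinity. Uniformly in admissible $S$ and in all subsets $A\subset R$,
$$
Z(R\setminus A)\leq e^{C|A|+o(|R|)}Z_R(S).
$$
\end{lm}

\begin{proof}
Let $4f$ be the average diagonal entry of $\log(K^TK)$. Choose a smooth function $F$ on $[0,36\max w^2]$ with $F\geq\log$, and with equality on the spectrum of $K^TK$. This is possible by (C1). Let $K'$ be a Kasteleyn matrix of $R\setminus A$, chosen separately on each component. Then $4\log Z(R\setminus A)\leq\tr F(K'^TK')$.

On a lattice ball contained in $R\setminus A$, the matrices $K'$ and $K$ are conjugate by a diagonal sign matrix, because they have the same product of signs around every face. Also, $F$ is uniformly within $Cr^{-3}$ of a polynomial of degree $r$. So the diagonal entries of $F(K'^TK')$ and $F(K^TK)$ at $x$ differ by at most $C(1+\operatorname{dist}(x,A\cup\partial R))^{-3}$. Summation gives
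$$
\log Z(R\setminus A)\leq f|R|+C|A|+C|\partial R|.
$$
Now glue $R$ into a torus. Its partition function is at least $|Q_{00}|=e^{f|R|+o(|R|)}$, by \eqref{eq:fourier} and (C1). It is at most $e^{C|\partial R|}Z_R(S)$, by summing over the dimers on the glued edges and using Lemma \ref{lm:local}(ii).
\end{proof}

\begin{lm}\label{lm:sub}
For each $\eps>0$ there is $C_\eps$ such that, for all boxes with both side lengths at least $C_\eps$ and all admissible $S,S'$,
$$
|\log Z_R(S')-\log Z_R(S)|\leq C_\eps|S\sd S'|+\eps\,d(S,S').
$$
\end{lm}

\begin{proof}
Fix a small $\delta\in(0,\kappa/10)$, then a large multiple $k$ of $p$, and then a large integer $n$. We first let $R$ consist of $n$ columns and $\lceil\delta n\rceil$ rows of disjoint $k\times k$ blocks. Sample a matching of $R\setminus S$ according to its weight. Its \emph{outer} dimers, those contained in no block, induce admissible sets $S_B$ on the blocks $B$. Call $B$ \emph{good} if $\max M_{S_B}\leq e^{\delta k}$, and \emph{bad} otherwise.

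\emph{Good blocks are cheap to cross.} Apply Lemma \ref{lm:index} to a good block, with rows and columns exchanged. Since $\Sigma\leq Ce^{\delta k}$, we get $\Sigma_{+-}\geq ce^{-\delta k}$. Hence there are $s,t$ on the two vertical sides with
$$
M_{S_B}(s,t)\geq c\,e^{-\delta k+\kappa\rho/2},\qquad \rho=|s-t_+|+|t-t_-|.
$$
Goodness forces $\rho\leq C\delta k$. By Lemma \ref{lm:local}(ii),
\begin{equation}\label{eq:cross}
M_{S_B}(s',t')\geq e^{-C\delta k}
\end{equation}
for all $s',t'\in\partial B$ within distance $2$ of the midpoints of the left and right sides. For a bad block, Lemma \ref{lm:local}(ii) gives the lower bound $e^{-Ck}$.

\emph{Bad blocks are rare.} Suppose that $j$ given blocks are bad. In each of them, toggle two vertices that witness this. If a toggled vertex was covered by an outer dimer, delete that dimer. There are at most $(Ck^2)^j$ choices for the toggled vertices and deleted dimers. For each choice, the map on outer dimers is injective, and refilling the blocks produces matchings of one set $R\setminus A$ with $|A|\leq|S|+2j$. By Lemma \ref{lm:holes}, the probability that the $j$ blocks are bad is at most
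$$
(Ck^2e^{-\delta k})^je^{o(|R|)}.
$$
Let $\nu=|R|/k^2$ be the number of blocks, and take $j=\lceil\delta\nu\rceil$. For large $k$ we have $(Ck^2e^{-\delta k})^\delta\leq1/4$. A union bound shows that at least $j$ blocks are bad with probability at most $2^{-\nu}e^{o(|R|)}$, which tends to zero as $n\to\infty$. So, for large $n$, some row of blocks contains at most $2\delta n$ bad blocks in expectation.

\emph{Crossing this row.} Let $u',v'\in\partial R$ be the midpoints of the two ends of the row, and toggle them. At each interface between consecutive blocks of the row, consider the horizontal edge at mid-height. If an outer dimer touches this edge, delete one such dimer. Otherwise add the edge as a dimer. This map on outer dimers is at most $C^n$-to-one and changes their weight by a factor between $C^{-n}$ and $C^n$. It toggles two vertices of each block of the row, as in \eqref{eq:cross}. By Jensen's inequality,
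$$
Z_R(S\sd\{u',v'\})\geq e^{-C\delta nk}Z_R(S).
$$
Let $u,v$ lie on a horizontal side of $R$, at distance $2$ from its two ends. The height of $R$ is at most $2\delta nk$. So Lemma \ref{lm:local}(ii) gives the same inequality for $S\sd\{u,v\}$, if this set is admissible. The constant $C$ does not depend on $\delta$, $k$ or $n$.

\emph{General boxes.} By Lemma \ref{lm:local}(i), a toggle in any sufficiently large box can be moved along a side in steps of length $nk-5$, each of which lowers $\log Z_R$ by at most $C\delta nk$. We first put the acute corners into $S$ and $S'$. Then we traverse each arc by such steps, and use Lemma \ref{lm:local}(ii) for its boundedly many leftover pieces. Choosing $\delta$ small gives one of the two inequalities. Exchanging $S$ and $S'$ gives the other.
\end{proof}

\subsection{Conclusion}
\begin{lm}\label{lm:ratio}
There is a constant $C_*>1$ with the following property. Let $a\geq1$, let $\ell\geq\ell_0(a)$, and let both side lengths of $R$ lie in $[\ell,a\ell]$. Let $D_l,D_r$ be subsets of the left and right columns. If the four sets below are admissible, then
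$$
Z_R(S)\,Z_R(S\sd D_l\sd D_r)\leq C_*\,Z_R(S\sd D_l)\,Z_R(S\sd D_r).
$$
\end{lm}

It is essential that $C_*$ does not depend on $a$.

\begin{proof}
By Lemma \ref{lm:sub} with $\eps$ small depending on $a$, Lemma \ref{lm:index} applies to every admissible set. Lemma \ref{lm:sub} with $\eps=\kappa/2$ gives $\Sigma_{++},\Sigma_{--}\leq C$ and $\Sigma_{+-}\leq CM_S(t_+,t_-)$. By Lemma \ref{lm:index}(ii), $M_S(t_+,t_-)\geq c$. Replacing $S$ by $S\sd\{t_+,t_-\}$ inverts this ratio, so also $M_S(t_+,t_-)\leq1/c$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma\leq C\quad\text{for every admissible set,}
\end{equation}
with $C$ independent of $a$.

Extend the four Kasteleyn matrices to $R$ by the identity on the removed vertices. They take the form $A$, $A+V_l$, $A+V_r$, $A+V_l+V_r$, where $V_l$ and $V_r$ are supported in the first and the last two columns. Put $g=A^{-1}$ and, for $i=l,r$,
$$
T_i=V_i(1+gV_i)^{-1},\qquad \Delta_i=gT_ig=g-(A+V_i)^{-1}.
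$$
Let $\chi$ be the indicator of the left half, and let $E=A\chi-\chi A$. Then $gEg=\chi g-g\chi$. Also $T_l=\chi T_l\chi$ and $T_r=(1-\chi)T_r(1-\chi)$. Therefore
$$
\frac{\det A\,\det(A+V_l+V_r)}{\det(A+V_l)\det(A+V_r)}=\det(1-gT_lgT_r)=\det(1+E\Delta_lE\Delta_r).
$$
The left side is the square of the ratio that we want to bound. The matrix $E$ is bounded and supported in the two middle columns. There $\Delta_l$ and $\Delta_r$ have trace norm at most $C$, by Lemma \ref{lm:index}(i) and \eqref{eq:Sigma}. So the right side is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
We may assume that $B$ extends $B\cap B'$ to the left and $B'$ extends it to the right. Condition on the dimers outside $B\cup B'$. Fix $k$, and divide $B\cap B'$ into $k$ vertical bands of nearly equal width. Let $\xi_0,\dots,\xi_k$ be the sets of dimers of $B\cup B'$ that cross the lines bounding the bands. They form a Markov chain, and the parity of each $|\xi_i|$ is deterministic.

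We keep only the values that have positive probability. Admissibility constrains the two acute corners of a band separately. So any two values $\xi,\eta$ of $\xi_{i-1},\xi_i$ give an admissible set for band $i$, with partition function $z_i(\xi,\eta)>0$. The transition probabilities have the form
$$
p_i(\xi,\eta)=\frac{z_i(\xi,\eta)h_i(\eta)}{\sum_{\eta'}z_i(\xi,\eta')h_i(\eta')}.
$$
For large $\ell$, Lemma \ref{lm:ratio} gives $p_i(\xi,\eta)\leq C_*p_i(\xi',\eta)$ for all $\xi,\xi',\eta$. Each step thus contracts total variation by the factor $1-1/C_*$. Moreover $p_k(\xi,\eta)\leq C_*\mathbb P(\xi_k=\eta)$. It follows that
\begin{equation}\label{eq:doeblin}
\left|\frac{\mathbb P(\xi_k=\eta\mid\xi_0)}{\mathbb P(\xi_k=\eta)}-1\right|\leq C_*(1-1/C_*)^{k-1}.
\end{equation}
Now $\Pi_{B'}$ conditions on $\xi_0$ and the dimers to its left, while $\Pi_B$ conditions on $\xi_k$ and the dimers to its right. By the Markov property, the right side of \eqref{eq:doeblin} bounds $\|\Pi_B\Pi_{B'}-\Pi_{B\cup B'}\|$. Since $k$ was arbitrary, the proposition follows.
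\end{proof}

\section{Connectivity under flips}\label{sect:flips}
Here we prove Proposition \ref{prop:flips}. Weights play no role. In this section the letters $a,\dots,f$ denote consecutive rows, and an index denotes twice the horizontal position; see Figure \ref{fig}. Two vertices are adjacent if they lie in the same row and their indices differ by $2$, or in consecutive rows and their indices differ by $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.55cm,y=.95cm]
\fill[gray!25] (4,1)--(8,1)--(7,2)--(8,3)--(4,3)--(5,2)--cycle;
\foreach \rw/\hy in {a/0,c/2,e/4}{\foreach \ix in {1,3,...,13}{\node at (\ix,\hy) {$\rw_{\ix}$};}}
\foreach \rw/\hy in {b/1,d/3,f/5}{\foreach \ix in {2,4,...,12}{\node at (\ix,\hy) {$\rw_{\ix}$};}}
\end{tikzpicture}
\caption{Names of the vertices. The butterfly $\Bf$ is shaded.}\label{fig}
\end{figure}

A \emph{triangle} is the $6$-cycle around an equilateral triangle of side $2$. A \emph{butterfly} is an image under a lattice symmetry of the $8$-cycle $\Bf$ formed by
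$$
\beta_1=\{c_5d_4,\ d_6d_8,\ b_8c_7,\ b_4b_6\},\qquad \beta_2=\{d_4d_6,\ c_7d_8,\ b_6b_8,\ b_4c_5\}.
$$
\emph{Switching} an alternating cycle exchanges its dimers with its other edges.

\subsection{Step 1: Three local moves}
The first lemma goes back to \cite{KR}. We include a short proof.

\begin{lm}\label{lm:KR}
Let $R$ be a box and $S\subset\partial R$. Any two perfect matchings of $R\setminus S$ are connected by switching lozenges, triangles and butterflies.
\end{lm}

\begin{proof}
We may assume that they differ on a single cycle $\mathcal C$, and we use induction on the enclosed area. Color the vertices of $\mathcal C$ alternately. Suppose that two vertices of opposite colors are joined through the interior by a chord, or by an alternating path that begins and ends with non-dimers. Then the switch splits into two switches of smaller area.

Such a path exists if an interior vertex $x_0$ is adjacent to two consecutive vertices of $\mathcal C$. Indeed, let $x'$ denote the partner of $x$, and put $v=x_0'-x_0$ and $x_{j+1}=x_j'+v$. None of the dimers $x_jx_j'$ points in the direction $-v$, so their midpoints advance strictly in the direction $v$. The resulting path is simple and reaches $\mathcal C$. One of the two neighbors of $x_0$ has the color opposite to that of its endpoint.

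In the remaining case, consider the inner face at an edge of $\mathcal C$. Its third vertex lies on $\mathcal C$, and since there is no chord with two colors, a second side of the face belongs to $\mathcal C$. Thus every other vertex of $\mathcal C$ is a \emph{tip}, with interior angle $60^\circ$.

Suppose that a non-tip $q$ has angle $300^\circ$, and let $q_1,p_1,q,p_2,q_2$ be consecutive on $\mathcal C$. One flip in each matching creates the dimer $p_1p_2$. This replaces the segment by $q_1,q,q_2$ and reduces the area. Otherwise, either $\mathcal C$ is a lozenge, or the non-tips bound a convex polygon with unit sides and angles $60^\circ$ or $120^\circ$. If this polygon is a face or a lozenge, then $\mathcal C$ is a triangle or a butterfly. The only other possibility is a hexagon. It is excluded because it encloses a single vertex.
\end{proof}

\subsection{Step 2: Frozen dimers}
We use the next lemma in all orientations.

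\begin{lm}\label{lm:F}
Suppose that $b_6c_7$ is a dimer and that $b_4$ is not matched into row $a$. Then $b_4b_6$ can be created by flips that involve only vertices in row $b$ or above, with indices at most $7$.
\end{lm}

\begin{proof}
If $b_4c_5$ is present, one flip suffices. If $b_4c_3$ is present, then $c_5$ is matched to $d_4$ or $d_6$. A flip creates $b_4c_5$ or $b_6c_5$, respectively, and a second flip creates $b_4b_6$.

If $b_2b_4$ is present, it suffices to create $c_1c_3$ or $c_3c_5$, since a flip with $b_2b_4$ then leads to the previous cases. Suppose that neither is present. Then $c_3$ and $c_5$ are both matched into row $d$. If their dimers are parallel, a flip creates $c_3c_5$. Otherwise they are $c_3d_2$ and $c_5d_6$, and $d_4$ is matched to $e_3$ or $e_5$. A flip creates $c_3d_4$ or $c_5d_4$, which gives the parallel case.
\end{proof}

\begin{lm}\label{lm:frozen}
If a covering of $\T$ has a dimer that no finite sequence of flips can move, then it is staggered.
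\end{lm}

\begin{proof}
Call such a dimer frozen, and let it be $c_5c_7$. Its \emph{apexes} $d_6,b_6$ are never matched horizontally. Suppose that $d_6e_7$ is present. Lemma \ref{lm:F} forces $c_3d_4$. In the same way $a_7b_6$ would force $b_4c_3$, so $a_5b_6$ is present, and this forces $b_8c_9$. Every reachable covering therefore contains the pattern $\{d_6e_7,c_3d_4,a_5b_6,b_8c_9\}$ or its mirror image. One flip cannot exchange the two patterns, so these four dimers are frozen too.

By symmetry, assume that the displayed pattern occurs. The pattern around a frozen dimer is determined by the dimer at one of its apexes. Since $c_5$ is an apex of $c_3d_4$, the pattern around $c_3d_4$ contains $e_3e_5$ and $b_2b_4$. These have $d_4$ and $c_3$ as apexes, so their patterns are translates of the pattern around $c_5c_7$. The dimer $b_8c_9$ gives the two opposite translations. Iterating produces a staggered covering of the whole lattice.
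\end{proof}

\subsection{Step 3: Triangles and butterflies}
A \emph{defect} is a triangle or butterfly together with a perfect matching of the rest of $\T$. It is \emph{removable} if its two completions are connected by flips. We denote a defect by its cycle and some of its other dimers. We write $\equiv$ between two defects, with the same unlisted dimers, if one is removable exactly when the other is.

Let $\mathcal T_1$ be the triangle with corners $d_2,d_6,b_4$, and let $\mathcal T_2$ be the one with corners $b_4,b_8,d_6$. Let $\Bf'$ be the translate of $\Bf$ by one row up and three index units to the right. We specify a flip by the two dimers that it creates. We need four identities.

\begin{itemize}
\item[(R0)] $(\mathcal T_2;a_5a_7)$ is removable. Starting from $b_4b_6,b_8c_7,c_5d_6$, create
$$(a_5b_4,a_7b_6),\ (a_7b_8,b_6c_7),\ (b_6c_5,c_7d_6),\ (a_5b_6,b_4c_5),\ (a_5a_7,b_6b_8).$$
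\item[(R1)] $(\Bf;c_3d_2)\equiv(\mathcal T_1;b_6b_8,c_7d_8)$. Leave $\beta_2$ unchanged. Starting from $\beta_1$, create
$$(c_3c_5,d_2d_4),\ (b_4c_3,b_6c_5),\ (c_5c_7,b_6b_8),\ (c_5d_6,c_7d_8).$$
\item[(R2)] $(\Bf;e_5e_7)\equiv(\mathcal T_2;d_4e_5,d_8e_7)$. Starting from $\beta_1$, create $(d_6e_5,d_8e_7)$ and then $(c_5d_6,d_4e_5)$. Starting from $\beta_2$, use the mirror images of these flips.
\item[(R3)] $(\Bf;e_7e_9,d_{10}e_{11},c_9c_{11})\equiv(\Bf';d_4d_6,b_4c_5,b_6b_8)$. Leave $\beta_2$ unchanged. Starting from $\beta_1$, create
\begin{gather*}
(d_6e_7,d_8e_9),\ (d_8d_{10},e_9e_{11}),\ (c_9d_8,c_{11}d_{10}),\ (c_7d_8,b_8c_9),\\
(c_7d_6,d_8e_7),\ (d_4d_6,c_5c_7),\ (b_4c_5,b_6c_7),\ (b_6b_8,c_7c_9).
\end{gather*}
\end{itemize}
We call $a_5a_7$ a \emph{rail} of $\mathcal T_2$. By symmetry, a triangle has one rail along each side, and it is removable if a rail is occupied.

\begin{lm}\label{lm:tri}
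Every triangle defect is removable.
\end{lm}

\begin{proof}
Suppose that a defect on $\mathcal T_1$ is not removable. Then the rail $e_3e_5$ can never be created, so Lemma \ref{lm:F} excludes $e_3f_2$ and $e_5f_6$. We also note:
\begin{itemize}
\item[$(*)$] If $e_1e_3$ and $e_5e_7$ are present, then flips above row $e$ make the dimer at $f_4$ horizontal.
\end{itemize}
This follows from Lemma \ref{lm:F}, since $f_2,f_4,f_6$ are not matched into row $e$. One further flip then matches $f_4$ to $e_3$ or $e_5$. In every case we can therefore reach $\{e_1e_3,e_5f_4\}$ or its mirror image. After a symmetry of the triangle, the defect is $(\mathcal T_1;b_6b_8,c_7d_8)\equiv(\Bf;c_3d_2)$.

In this defect none of $e_3,e_5,e_7$ is matched into row $d$, and $e_3e_5$, $e_3f_2$, $e_5f_6$ are excluded as before. So $e_5$ is matched to $e_7$ or $f_4$. By Lemma \ref{lm:F}, flips in row $e$ and above create $e_5e_7$. By (R2) and (R0), we conclude:
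\begin{equation}\label{eq:win}
(\mathcal T_1;b_6b_8,c_7d_8,a_5a_7)\text{ is always removable.}
\end{equation}

We continue with $e_5e_7$ present. If $e_3f_4$ is present, apply (R2) and create $(d_4e_3,e_5f_4)$ and then $(c_3d_4,d_2e_3)$. Since $c_3d_4$ is a rail of $\mathcal T_2$, this case is impossible. Thus $e_1e_3$ is present, and $(*)$ applies. The dimer $f_2f_4$ would flip with $e_1e_3$ into the case just excluded. So $f_4f_6$ is present, and a flip gives $(\mathcal T_1;e_5f_4,e_1e_3,e_7f_6)$. Clockwise rotation by $120^\circ$ turns this into the defect in \eqref{eq:win}, a contradiction.
\end{proof}

\begin{lm}\label{lm:but}
A butterfly defect is removable unless one of its completions is staggered.
\end{lm}

\begin{proof}
Suppose that a defect on $\Bf$ is not removable. Consider all matchings of the complement that can be reached by flips avoiding $\Bf$. The following statements hold in all of them, as do their images under the two reflections of $\Bf$.

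By (R1), (R2) and Lemma \ref{lm:tri}, the dimers $c_3d_2$ and $e_5e_7$ are absent. Hence $c_9c_{11}$ is always present, and so $d_{10}d_{12}$ is absent. Lemma \ref{lm:F} excludes $e_5f_4$ and $e_7f_8$. Thus at least one of $e_3e_5,e_7e_9$ is present.

They are not both present. Otherwise $d_{10}e_{11}$ is forced and (R3) applies. Flipping $d_4d_6$ with $e_3e_5$ then creates $d_6e_5$, which is the translate of $c_3d_2$. The defect on $\Bf'$ would be removable by (R1) and Lemma \ref{lm:tri}.

Suppose that $e_3e_5$ is present. Then so is $e_7f_6$. Unless $d_{10}e_9$ is present, Lemma \ref{lm:F} creates $e_7e_9$ without moving $e_3e_5$. So $d_{10}e_9$ is present, and Lemma \ref{lm:F} forces $c_{13}d_{12}$. By reflection, $a_3a_5$ forces $b_{12}c_{13}$. Hence $e_3e_5$ and $a_3a_5$ exclude each other.

Among $e_3e_5,e_7e_9,a_3a_5,a_7a_9$, the dimers present are therefore $\{e_3e_5,a_7a_9\}$ or $\{e_7e_9,a_3a_5\}$. One flip cannot exchange these options, so by symmetry we may assume that the first always holds. The dimers that can be flipped with a dimer of $\beta_1$ are $c_3d_2$, $b_{10}c_9$, $e_5e_7$, $e_7e_9$, $a_3a_5$ and $a_5a_7$. None of them ever appears. By Lemma \ref{lm:frozen}, the completion by $\beta_1$ is staggered.
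\end{proof}

\subsection{Conclusion}
On $\T$ or on a large torus, a chain of switches of the three types with non-staggered ends can be made to avoid staggered coverings. Indeed, suppose that it contains $\om_1,\sigma,\om_2$ with $\sigma$ staggered. Distinct staggered coverings differ in every box, so $\om_1,\om_2$ are not staggered. The covering $\sigma$ contains a periodic array of alternating butterflies. Choose one far from both switches, and replace $\sigma$ by the three coverings obtained by switching it in $\om_1$, $\sigma$ and $\om_2$.

\begin{proof}[Proof of Proposition \ref{prop:flips}]
(i) On $\T$, Lemmas \ref{lm:KR}, \ref{lm:tri} and \ref{lm:but} show that coverings with $\om\sim_B\om'$ are connected by finitely many flips. The validity of such a sequence depends on finitely many dimers. Since the set of these pairs is compact, one box $B^+$ serves for all of them. On a large torus, lift $\om$ to $\T$, change a single copy of $B$, and project the flips.

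(ii) We first reach a normal form by rearrangements inside boxes. By Lemma \ref{lm:fill}, we can make the dimers at the four vertices of $\{-1,0\}^2$ horizontal. Erase the dimers of the box $[0,L_1-1]\times[-12,11]$. If $s_2=1$, insert the dimer from $(L_1/2,-1)$ to $(L_1/2,0)$. The halves $y<0$ and $y\geq0$ now have admissible boundary sets, so we can fill them separately. Do the same in the box $[-12,11]\times[0,L_2-1]$, using the dimer from $(-1,L_2/2)$ to $(0,L_2/2)$ if $s_1=1$. Two normal forms in the same sector agree outside $[0,L_1-1]\times[0,L_2-1]$.

By Lemma \ref{lm:KR} and the remark above, it now suffices to connect two non-staggered coverings that differ by one switch. By Lemma \ref{lm:frozen}, each has a flippable lozenge. If each has one within distance $100$ of the switch, we apply (i). Otherwise they have a common flippable lozenge farther away. Choose a $12\times12$ box near this lozenge and closer to the switch, disjoint from both. Using Lemma \ref{lm:fill}, make this box active by the same rearrangement in the two coverings. By (i), this can be done by flips. Repeating this step leads to the first case.
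\end{proof}

\section{Necessity of the two conditions}\label{sect:converse}
Assume that $\gamma_L\geq\gamma>0$ on all large tori. Fix a large odd integer $m$ and consider $L=(Np,mp)$ with $N\to\infty$.

\subsection{Step 1: A gap for the transfer matrix}
Let $T_s$ be the transfer matrix across $p$ columns. It is indexed by the sets of disjoint dimers between two adjacent columns whose cardinality has parity $s$. Then $\tr T_s^N=Z_{s0}(L)+Z_{s1}(L)$. Cutting a cylinder open and using Lemma \ref{lm:fill} shows that a power of $T_s$ has positive entries. Let $\lambda_s$ be the Perron eigenvalue. As $N\to\infty$, the measure on coverings with $s_1=s$ induces the stationary Markov chain associated with $T_s$, which is mixing.

Within each flip class, the gap implies clustering by the usual argument. Let $f,g$ depend on the dimers crossing two vertical lines at distance $r$, and put $P_t=e^{-tH_L}$. This is the semigroup in which every lozenge is resampled at rate one. Counting chains of overlapping updates gives $|P_t(fg)-P_tf\,P_tg|\leq C_{f,g}e^{-cr}$ for $t=c'r$, with small absolute constants $c,c'$. Also $|\operatorname{Cov}(P_tf,P_tg)|\leq C_{f,g}e^{-2\gamma t}$. Hence covariances decay at an exponential rate that does not depend on $m$ or $N$.

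By Proposition \ref{prop:flips}(ii), there are at most $16$ flip classes, and each is invariant under translation by $4p$. Take the heaviest class with $s_1=s$. Any limit of its law is invariant under this translation and is bounded by $16$ times the law of the mixing chain. So it equals that law. The chain therefore clusters at the same rate, and
\begin{equation}\label{eq:trace}
\tr T_s^N=\lambda_s^N\big(1+O_m(e^{-\eta N})\big),
\end{equation}
where $\eta>0$ does not depend on $m$.

\subsection{Step 2: Comparison with the Pfaffians}
Let $b\in\{0,1\}$ and $s=1-b$. By \eqref{eq:torus},
\begin{equation}\label{eq:diff}
\tr T_s^N=\tfrac12\big|Q_{0b}(L)+(-1)^sQ_{1b}(L)\big|.
\end{equation}
In particular, the Laurent polynomial $P_b(z)=\prod_{\zeta^m=(-1)^b}P(z,\zeta)$ is not zero. It is invariant under $z\mapsto1/z$, so
$$
P_b(z)=A\prod_j(1-\rho_jz)(1-\rho_j/z),\qquad 1\geq|\rho_1|\geq|\rho_2|\geq\dots>0 .
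$$
By \eqref{eq:fourier}, $Q_{ab}(L)=\pm A^{N/2}\prod_j(1-(-1)^a\rho_j^N)$. With $\rho_I=\prod_{j\in I}\rho_j$, this gives
\begin{equation}\label{eq:roots}
\tr T_s^N=|A|^{N/2}\,\Big|\sum_{|I|\equiv\epsilon\ (\mathrm{mod}\ 2)}\rho_I^N\Big|,
\end{equation}
where $\epsilon\in\{0,1\}$ may depend on $N$.

Choose a sequence of $N$ along which $\epsilon$ is constant and all phases $(\rho_j/|\rho_j|)^N$ tend to $1$. Then the terms in \eqref{eq:roots} cannot cancel. By \eqref{eq:trace}, the second largest of the numbers $|\rho_I|$ in the sum is at most $e^{-\eta}$ times the largest. If there are at least two $\rho_j$, this means
\begin{equation}\label{eq:alt}
|\rho_1\rho_2|\leq e^{-\eta}\quad\text{if }\epsilon=0,\qquad |\rho_2|\leq e^{-\eta}|\rho_1|\quad\text{if }\epsilon=1 .
\end{equation}

\subsection{Conclusion}
Suppose that $P(z_0,\zeta_0)=0$ with $|z_0|=|\zeta_0|=1$. We may assume that $P(\cdot,\zeta_0)$ is not identically zero; otherwise we choose $z_0$ generically and exchange rows and columns. By Hurwitz's theorem, $P(\cdot,\zeta)$ has a root near $z_0$ for every $\zeta$ near $\zeta_0$. Hence $|\rho_2|\to1$ as $m\to\infty$. This contradicts both alternatives in \eqref{eq:alt}, so (C1) holds.

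Suppose now that (C2) fails. By Lemma \ref{lm:sign}, for odd $N$ the products $Q_{00}Q_{10}$ and $Q_{01}Q_{11}$ have the same sign. So there is a $b$ for which the two terms in \eqref{eq:diff} have opposite signs for infinitely many $N$. By (C1), all $|\rho_j|<1$. For this $b$, it follows that $\lambda_s<|A|^{1/2}$. Hence $\epsilon=1$ in \eqref{eq:roots} for all large $N$, and there is at least one $\rho_j$.

Let $r_*>0$ be the supremum of $|z|$ over the zeros of $P(z,\zeta)$ with $0<|z|<1$ and $|\zeta|=1$. By Hurwitz's theorem, both $|\rho_1|$ and $|\rho_2|$ tend to $r_*$ as $m\to\infty$. This contradicts the second alternative in \eqref{eq:alt}. So (C2) holds, and the proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
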